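\documentclass[aps,nofootinbib,onecolumn,notitlepage,11pt]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}

\title{A criterion for variational free energy flows in non-equilibrium statistical mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the internal states of a given stochastic system follow the gradient of a variational free energy whose generative model is the system's own steady state. We assume neither a Markov blanket, nor a Laplace approximation, nor a decomposition of the drift. The internal drift is a limit of free energy flows if and only if its steady states under a clamped boundary exist, do not wind, and satisfy a pooling inequality. When the posterior belongs to a regular exponential family, no limit is needed. For linear systems the criterion is a single matrix inequality. It holds on an open set of systems, which can be chosen so that the mean inference gap is arbitrarily small. We also treat three non-reciprocally coupled phase oscillators with an arbitrary even interaction. In both examples the Kullback--Leibler term, whose gradient is usually stipulated to vanish, supplies the part of the drift that the surprisal misses away from equilibrium.
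\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Bayesian statistics, a variational free energy is an upper bound on the surprisal of some data, obtained by guessing a distribution for their hidden causes. The free energy principle (FEP) proposes that the internal states of an open system carry such a guess about their environment and move down the gradient of the bound \cite{Friston2013,Friston2019}. Friston, Ramstead and Sakthivadivel \cite{FRS} argue that this description is available whenever the steady state has a Markov blanket and the drift splits into dissipative and solenoidal parts. Their argument uses a Laplace approximation, and identifies the free energy flow with the physical one where the inference gap is minimised. They leave open the `bottom-up' problem of starting from an independently specified equation, deciding whether it has such a description, and reading off the free energy.

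The closest earlier work is that of Biehl, Pollock and Kanai \cite{Biehl}. They showed by linear counterexamples that a suitable variational density need not exist, even given a Markov blanket. They also showed that if one invertible mobility makes the drift a descent on both surprisal and free energy, then the inference gap cannot depend on the internal state. Aguilera {\it et al.}~\cite{Aguilera} found that the usual hypotheses of the FEP hold only for a very narrow class of linear systems. On the positive side, Da Costa {\it et al.}~\cite{DaCosta} characterised the Gaussian steady states with a Markov blanket that admit a synchronisation map, and showed that the expected internal state then minimises a free energy. That result concerns the minimiser rather than the drift. Other treatments take the variational density to be the posterior itself \cite{simpler}, or characterise blankets on path space \cite{Sakthivadivel}. To our knowledge, no necessary and sufficient condition for the existence of a free energy flow has been given.

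In this paper we give one (Theorem \ref{main}). The starting point is to stop requiring that the internal drift also be a flow on the internal gradient of the surprisal. Away from equilibrium it usually is not, because internal states lag behind a moving boundary. We ask instead whether the discrepancy is the gradient of an inference gap, which is a problem in convex duality.

We first state and prove the criterion. We then evaluate it for all stable linear Langevin systems with non-degenerate noise (Theorem \ref{linear}), and show that exact free energy flows with nearly exact inference fill an open set (Theorem \ref{open}). After a non-linear example (Theorem \ref{rotors}), we discuss what these results mean for `as if' descriptions.

\section{Free energy flows from the bottom up}

\subsection{Fundamentals}

Consider external, boundary and internal states $x=(\eta,b,\mu)$, each ranging over a Euclidean space or a flat torus with $2\pi$-periodic coordinates. The internal states obey
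\begin{equation}\label{sde}
\dd\mu_t=f(\mu_t,b_t)\dd t+\sqrt{2\Gamma}\dd W_t ,
\end{equation}
with $f$ smooth and $\Gamma$ constant and positive definite. Holding $b$ fixed in \eqref{sde} gives the {\it clamped} process, which we assume does not explode. Unless indicated otherwise, $\nabla$ differentiates in $\mu$.

The joint system has a smooth positive steady state density $p(\eta,b,\mu)$, with $p(\mu,b)$ finite and continuous and $p(b)$ finite. We make one technical assumption. For each compact set $\mathcal K$ of pairs $(\mu,b)$, there is an $\epsilon>0$ such that
\begin{equation}\label{tail}
\sup_{(\mu,b)\in\mathcal K}\int e^{\epsilon g(\eta)}p(\eta,b,\mu)\dd\eta<\infty,
\qquad g(\eta)=\sup_{(\mu,b)\in\mathcal K}|\nabla\log p(\eta,b,\mu)| .
\end{equation}
This is automatic if $b$ is a Markov blanket, since $g$ is then constant. It also holds if $p$ is Gaussian or $\eta$ lies on a torus.

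A {\it variational density} assigns a probability density $q_\mu(\eta)$ to each internal state. It may not depend on $b$. Its free energy is
\begin{equation}\label{F}
F(\mu,b)=\int q_\mu(\eta)\log\frac{q_\mu(\eta)}{p(\eta,b,\mu)}\dd\eta=L(\mu,b)+K(\mu,b),
\end{equation}
where $L=-\log p(\mu,b)$ is the surprisal and $K=\KL(q_\mu\,\|\,p(\eta\mid\mu,b))\geqslant0$ is the {\it inference gap}. Given a Markov blanket, this is the functional of \cite{FRS}. We require $F$ and its first two $\mu$-derivatives to be continuous.

We call $f$ an {\it exact free energy flow} if, at every $(\mu,b)$,
\begin{equation}\label{flow}
f=(Q-\Gamma)\nabla F-\nabla\cdot Q
\end{equation}
for some variational density and some skew-symmetric field $Q(\mu,b)$ that is $C^1$ in $\mu$. Here $(\nabla\cdot Q)_i=\sum_j\partial_jQ_{ij}$ is the usual correction for a state-dependent solenoidal term \cite{Ma}. We call $f$ a {\it free energy flow in the limit} if there is a sequence of pairs $(F_n,Q_n)$ such that $F_n$ converges locally uniformly and the right-hand sides of \eqref{flow} converge to $f$ in $L^2_{\rm loc}$.

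Write $\pi_b(\mu)$ for the steady state of the clamped process, if there is one. Its negative logarithm is the potential of Hatano and Sasa \cite{HatanoSasa}. In general $\pi_b(\mu)\neq p(\mu\mid b)$. When $\mu$ lies on a torus, we say that $\pi_b$ {\it does not wind} if $\int f\pi_b\dd\mu=0$. In Euclidean space this condition is void.

Finally, a {\it weighting} is a finite signed measure $\lambda$ on boundary states, with compact support and total mass one. It defines
\[
p_\lambda(\eta,\mu)=\exp\int\log p(\eta,b,\mu)\,\lambda(\mathrm db).
\]
This is a logarithmic opinion pool \cite{Genest} in which negative weights are allowed.

\begin{theorem}\label{main}
The drift $f$ is a free energy flow in the limit if and only if both of the following hold.

(i) For every $b$ the clamped process has a steady state $\pi_b$, which does not wind.

(ii) For some function $c$, the potential $G(\mu,b)=-\log\pi_b(\mu)+c(b)$ is continuous and satisfies
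\begin{equation}\label{pool}
\int G(\mu,b)\,\lambda(\mathrm db)+\log\int p_\lambda(\eta,\mu)\dd\eta\geqslant0
\end{equation}
for every $\mu$ and every weighting $\lambda$.

The possible limits of the free energies are precisely these potentials $G$.

Suppose moreover that the posterior lies in a finite-dimensional exponential family
\[
p(\eta\mid\mu,b)=e_{\theta(\mu,b)}(\eta),\qquad e_\theta(\eta)=\nu(\eta)e^{\theta\cdot T(\eta)-\psi(\theta)},
\]
where $\{\psi<\infty\}$ is open and every level set of $u\cdot T$, for $u\ne0$, is null. Then each such $G$ is itself a free energy, so (i) and (ii) are equivalent to $f$ being an exact free energy flow.
\end{theorem}

For a point mass, the pooling inequality \eqref{pool} is the familiar bound $G\geqslant L$. The other weightings express the requirement that one density $q_\mu$ serve for all boundary states at once.

\subsection{Derivation}

We use the following standard facts. For a non-explosive diffusion with smooth drift and constant non-degenerate noise, a probability density solving the stationary Fokker--Planck equation weakly is smooth, invariant and unique \cite{EK,BKRS}. On the line it carries no current.

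\medskip\noindent{\it Necessity.}
Equation \eqref{flow} is equivalent to
\begin{equation}\label{current}
e^{-F}(f+\Gamma\nabla F)=-\nabla\cdot(e^{-F}Q).
\end{equation}
The right-hand side is divergence free in the sense of distributions. Hence the drift $f_n$ built from $(F_n,Q_n)$ satisfies
\[
\int\big(f_n\cdot\nabla\varphi+\tr(\Gamma\nabla^2\varphi)\big)e^{-F_n}\dd\mu=0
\]
for all test functions $\varphi$. On a torus we also have $\int f_ne^{-F_n}\dd\mu=0$. Integrate these identities against test functions of $b$ and let $F_n\to G$. By continuity, both hold for $f$ and $G$ at every $b$. Since $e^{-G}\leqslant p(\mu,b)$ is integrable in $\mu$, we obtain (i) and $G=-\log\pi_b+c(b)$.

Next, Jensen's inequality gives, for any free energy,
\[
\int F(\mu,b)\,\lambda(\mathrm db)=\int q_\mu\log\frac{q_\mu}{p_\lambda}\dd\eta\geqslant-\log\int p_\lambda\dd\eta .
\]
Fubini's theorem applies because $\int q_\mu|\log(q_\mu/p)|\dd\eta\leqslant F+2p(\mu,b)$ is locally bounded. The inequality survives locally uniform limits, proving (ii).

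\medskip
For the converse, assume (i) and (ii). Interior elliptic estimates for $e^{-G}$ show that all $\mu$-derivatives of $G$ are continuous in $(\mu,b)$. We proceed in four steps.

\medskip\noindent{\it Step 1: the solenoidal term.}
This step is known \cite{Ma,Barp}. The current $J=e^{-G}(f+\Gamma\nabla G)$ is divergence free. On $\R^n$ with $n\geqslant2$, put
\[
\Omega_{ij}(\mu)=\int_0^1t^{n-2}\big(J_i(t\mu)\mu_j-J_j(t\mu)\mu_i\big)\dd t .
\]
On the line put $\Omega=0$. On a torus $J$ has mean zero by (i), so it is the Laplacian of a mean-zero vector field $Y$, and we put $\Omega_{ij}=\partial_jY_i-\partial_iY_j$. In each case $\nabla\cdot\Omega=J$. By \eqref{current}, the continuous field $Q=-e^G\Omega$ satisfies $f=(Q-\Gamma)\nabla G-\nabla\cdot Q$.

Keep this $Q$, and let $U$ and $B$ be closed balls, or whole tori, of internal and boundary states. By a diagonal argument it suffices to approximate $G$ by free energies in the norm
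\[
\|\Phi\|=\sup_{U\times B}|\Phi|+\|\nabla\Phi\|_{L^2(U\times B)} .
\]

\medskip\noindent{\it Step 2: one internal state.}
Call a function {\it elementary} if it has the form
\[
\Phi(\mu,b)=d-\int q(\eta)\log p(\eta,b,\mu)\dd\eta,\qquad d>\int q\log q\dd\eta,
\]
with $q$ a smooth compactly supported density and $d$ a constant. Elementary functions form a convex set, and all of them exceed $L$. We claim that, for fixed $\mu$, the function $G(\mu,\cdot)$ is a uniform limit on $B$ of functions $\Phi(\mu,\cdot)$.

Otherwise the Hahn--Banach theorem gives a signed measure $\lambda$ on $B$ with
\begin{equation}\label{sep}
\int G(\mu,\cdot)\dd\lambda<\inf_\Phi\int\Phi(\mu,\cdot)\dd\lambda .
\end{equation}
Its mass is non-negative, since $d$ can be arbitrarily large. Because $\Phi\geqslant L$, adding a small positive point mass preserves \eqref{sep}. We may therefore normalise $\lambda$ to be a weighting. Choose $q\propto\chi p_\lambda$, where $0\leqslant\chi\leqslant1$ is a smooth cutoff, and let $d$ decrease to $\int q\log q$. This bounds the infimum in \eqref{sep} above by $-\log\int\chi p_\lambda\dd\eta$. Letting $\chi\uparrow1$ contradicts \eqref{pool}.

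\medskip\noindent{\it Step 3: gluing.}
For small $h>0$, take a finite smooth partition of unity $\varphi_i$ with $\sum_i|\nabla\varphi_i|=O(1/h)$ on $U$, whose members meeting $U$ are supported in balls of radius $h$ about points $\mu_i$. By Step 2, choose elementary $\Phi_i$, with data $(q_i,d_i)$, such that $|\Phi_i(\mu_i,\cdot)-G(\mu_i,\cdot)|\leqslant h$ on $B$. For the remaining members choose $\Phi_i$ arbitrarily.

Apply \eqref{tail} on a fixed compact neighbourhood of $U\times B$. For $b\in B$, Jensen's inequality gives
\[
\epsilon\int q_i\,g\dd\eta\leqslant\Phi_i(\mu_i,b)+\log\int e^{\epsilon g}p(\eta,b,\mu_i)\dd\eta=O(1),
\]
uniformly in $h$ and in the relevant $i$. Thus $\nabla\Phi_i=O(1)$ and $\Phi_i-G=O(h)$ on $(\operatorname{supp}\varphi_i)\times B$. For $\Phi^h=\sum_i\varphi_i\Phi_i$ it follows that, on $U\times B$,
\[
\Phi^h-G=O(h),\qquad
\nabla(\Phi^h-G)=\sum_i(\Phi_i-G)\nabla\varphi_i+\sum_i\varphi_i\nabla(\Phi_i-G)=O(1).
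\]
Hence $\nabla\Phi^h\to\nabla G$ weakly in $L^2$. By Mazur's lemma, suitable convex combinations of the $\Phi^h$, with $h\to0$, converge to $G$ in $\|\cdot\|$.

Each combination is a finite sum $\Phi=\sum_ia_i(\mu)\Phi_i$ with smooth $a_i\geqslant0$ summing to one. Mixing in a small constant weight, we may assume that every $a_i$ is strictly positive.

\medskip\noindent{\it Step 4: matching the entropy.}
Let $q_\mu=\sum_ia_i(\mu)q_i$ have free energy $F$. Then $\Phi=F+r$, where
\[
r(\mu)=\sum_ia_i(\mu)d_i-\int q_\mu\log q_\mu\dd\eta .
\]
This is positive by convexity, and smooth because the $a_i$ are positive. We absorb it by adding fine structure to $q_\mu$.

Let $w_t(\xi)=e^{t\cos\xi}/I_0(t)$, where $I_k$ denotes a modified Bessel function. Over a period, $w_t$ has mean one. The mean of $w_t\log w_t$ increases from $0$ to $\infty$, with positive derivative for $t>0$. There is thus a smooth $t(\mu)$ at which this mean equals $r(\mu)$. For integers $N$, define the normalised density
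\[
q^N_\mu(\eta)\propto q_\mu(\eta)\,w_{t(\mu)}(N\eta_1).
\]
The functions $q_\mu$, $q_\mu\log q_\mu$ and $q_\mu\log p$, and their $\mu$-derivatives, range over compact subsets of $L^1(\mathrm d\eta)$ as $(\mu,b)$ ranges over $U\times B$. By the Riemann--Lebesgue lemma, the periodic factors may be replaced by their means as $N\to\infty$, uniformly on $U\times B$. The free energy of $q^N$ therefore converges to $F+r=\Phi$ uniformly, together with its gradient. This proves sufficiency.

\medskip\noindent{\it Exactness for exponential families.}
Fix $\mu$, and write $k(b)=G-L$ and $\theta_b=\theta(\mu,b)$. For finitely supported weightings, \eqref{pool} reads
\[
\sum_j\lambda_j\big(\psi(\theta_{b_j})-k(b_j)\big)\leqslant\psi\Big(\sum_j\lambda_j\theta_{b_j}\Big).
\]
Add to a point mass an arbitrary real multiple of an affine relation among the $\theta_b$. The right-hand side is unchanged, so the numbers $\psi(\theta_b)-k(b)$ obey the same relation. Hence they equal $\ell(\theta_b)$ for an affine function $\ell$ on the affine hull $\mathcal A$ of the $\theta_b$. The inequality then says that $\psi\geqslant\ell$ on $\mathcal A$.

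Along a ray $\theta_b+tu$ in $\mathcal A$, the increment of $\psi-\ell$ is
\[
\log\int e^{t(u\cdot T-\partial_u\ell)}e_{\theta_b}\dd\eta .
\]
Since level sets are null, this tends to $+\infty$ or $-\infty$, and the latter is excluded. The lower semicontinuous convex function $\psi-\ell$ therefore attains a minimum $r\geqslant0$ at some $\vartheta\in\mathcal A$. The domain of $\psi$ is open, so $\E_\vartheta[u\cdot T]=\partial_u\ell$ for every direction $u$ of $\mathcal A$. It follows that
\[
\KL(e_\vartheta\,\|\,e_{\theta_b})=\psi(\theta_b)-\psi(\vartheta)-(\theta_b-\vartheta)\cdot\E_\vartheta T=k(b)-r .
\]
By Lyapunov's convexity theorem, a finite-dimensional non-atomic vector measure has convex range. There is thus a set $S$ with $\int_S(1,T)e_\vartheta=e^{-r}\int(1,T)e_\vartheta$. The density $q_\mu=e^r\mathbf 1_Se_\vartheta$ has the same mean of $T$ as $e_\vartheta$, so
\[
\KL(q_\mu\,\|\,e_{\theta_b})=r+\KL(e_\vartheta\,\|\,e_{\theta_b})=k(b)
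\]
for every $b$. Hence $F=G$, and Step 1 gives \eqref{flow}.\footnote{This construction is pointwise in $\mu$: it makes $F$ regular, but asserts no regularity of $\mu\mapsto q_\mu$. The examples below have explicit continuous families. The minimisation is a form of Csisz\'ar's information projection \cite{Csiszar}.} \hfill$\square$

\subsection{Analysis and interpretation}

The theorem fixes the inference gap of any free energy flow up to a function of the boundary:
\begin{equation}\label{lag}
K(\mu,b)=\log\frac{p(\mu\mid b)}{\pi_b(\mu)}+\text{a function of }b .
\end{equation}
The logarithm compares the internal states with where they would be if the boundary stood still. The inference gap is therefore a measure of lag.

If $f$ has the form \eqref{flow} with $L$ in place of $F$, as in the derivation of \cite{FRS}, then $\pi_b=p(\,\cdot\mid b)$. Given a Markov blanket, the criterion is then met by any fixed smooth compactly supported $q$, so these systems are included. However, \eqref{lag} forces their gap to be independent of $\mu$, in agreement with \cite{Biehl}. Internal motion can improve an inference only in the other case, $\pi_b\ne p(\,\cdot\mid b)$.

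Action can be included. Suppose that $b=(s,a)$, that $(a,\mu)$ obeys an equation of the form \eqref{sde} driven by $s$, and that our assumptions hold with gradients in $(a,\mu)$ and with $p(s)$ finite. We may ask that $(a,\mu)$ jointly follow \eqref{flow}, with $q$ still depending on $\mu$ alone. Theorem \ref{main} then holds with $G=-\log\pi_s(a,\mu)+c(s)$, the weightings still being over $b$. The proof is the same: currents and gradients are taken in $(a,\mu)$, while Step 2 and the partition of unity continue to involve only $\mu$.

\section{Analytical validation}

We now apply the criterion to two families specified by their equations of motion alone. In both, $Q$ can be taken constant. Equation \eqref{flow} then has no divergence correction, as in \cite{FRS}, and $F$ is a Lyapunov function for the noiseless clamped flow, since $\dot F=-\nabla F^\top\Gamma\nabla F$.

\subsection{Linear Langevin systems}

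Let
\[
\dd x_t=-Ax_t\dd t+\sqrt{2\Gamma_x}\dd W_t,\qquad A_{\mu\eta}=0,
\]
where $\Gamma_x\succ0$ has internal block $\Gamma$. We assume that $A$ is stable, meaning that its eigenvalues have positive real parts. Write $H$ for the steady state precision of $x$, and $\bar H$ for that of the marginal $y=(\mu,b)$. The clamped process has a steady state exactly when $A_{\mu\mu}$ is stable. In that case $\pi_b=\mathcal N(Cb,P^{-1})$, where
\[
C=-A_{\mu\mu}^{-1}A_{\mu b},\qquad A_{\mu\mu}P^{-1}+P^{-1}A_{\mu\mu}^\top=2\Gamma .
\]

\begin{theorem}\label{linear}
The internal drift is a free energy flow, exactly or in the limit, if and only if $A_{\mu\mu}$ is stable and
\begin{equation}\label{lmi}
\Delta:=\begin{bmatrix}P&-PC\\-C^\top P&H_{bb}\end{bmatrix}-\bar H\succeq0 .
\end{equation}
The least mean gap $\E_pK$ among exact representations is then $\frac12\tr(\Delta\bar H^{-1})$. It is attained with constant $Q$ and a Gaussian $q_\mu$ whose mean is linear in $\mu$. If $\rank\Delta\leqslant\dim\eta$, the covariance of $q_\mu$ can be taken to be that of the posterior.
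\end{theorem}

\begin{proof}
The posterior is an exponential family with $T=\eta$, so by Theorem \ref{main} it is enough to consider exact flows. For these, $A_{\mu\mu}$ is stable and
\[
F=\tfrac12(\mu-Cb)^\top P(\mu-Cb)+c(b).
\]
Any $q_\mu$ at finite divergence from a Gaussian has finite second moments. Thus \eqref{F} shows that $F(0,b)-\frac12b^\top H_{bb}b$ is affine in $b$, which determines the quadratic part of $c$. Subtracting $L=\frac12y^\top\bar Hy+\text{const}$ gives
\[
K=\tfrac12y^\top\Delta y+u\cdot b+K(0,0)
\]
for some vector $u$. Since $K\geqslant0$, we obtain \eqref{lmi} and $\E_pK\geqslant\frac12\tr(\Delta\bar H^{-1})$.

Conversely, assume \eqref{lmi}. With $\Pi=H_{\eta\eta}$, the posterior is $\mathcal N(\sigma_0\mu+\tau b,\Pi^{-1})$, where $\sigma_0=-\Pi^{-1}H_{\eta\mu}$ and $\tau=-\Pi^{-1}H_{\eta b}$. The Schur complement formula for $\bar H$ gives $\Delta_{bb}=\tau^\top\Pi\tau$. Using the pseudoinverse, put
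\[
Z=-\Delta_{bb}^+\Delta_{b\mu},\qquad R=\Delta_{\mu\mu}-\Delta_{\mu b}\Delta_{bb}^+\Delta_{b\mu}.
\]
Positive semidefiniteness of $\Delta$ implies $R\succeq0$ and
\[
y^\top\Delta y=(Z\mu-b)^\top\tau^\top\Pi\tau(Z\mu-b)+\mu^\top R\mu .
\]
Now define
\[
q_\mu=\mathcal N\big(\sigma\mu,\;t(\mu)\Pi^{-1}\big),\qquad\sigma=\sigma_0+\tau Z,
\]
where $t(\mu)\geqslant1$ solves $(t-1-\log t)\dim\eta=\mu^\top R\mu$. The formula for the divergence between Gaussians gives $K=\frac12y^\top\Delta y$, so $\nabla F=P(\mu-Cb)$. The matrix $Q=\Gamma-A_{\mu\mu}P^{-1}$ is skew-symmetric, and \eqref{flow} follows.

Finally, $\rank R=\rank\Delta-\rank\tau$. If $\rank\Delta\leqslant\dim\eta$, there is therefore a matrix $\sigma_1$ with $\tau^\top\Pi\sigma_1=0$ and $\sigma_1^\top\Pi\sigma_1=R$. Replacing $\sigma$ by $\sigma+\sigma_1$ and $t$ by $1$ gives the same $K$.
\end{proof}

The matrix $\Delta$ has a thermodynamic meaning. The {\it learning rate} of the internal states \cite{Barato,Horowitz} is the derivative of the mutual information $I(\mu_t;b_0)$ at $t=0^+$. At that time $\Cov(\mu_t\mid b_0)$ equals $S=\bar H_{\mu\mu}^{-1}$, the inverse of the block $\bar H_{\mu\mu}$, and has derivative $2\Gamma-A_{\mu\mu}S-SA_{\mu\mu}^\top$. Since $\tr A_{\mu\mu}=\tr(\Gamma P)$, the learning rate is
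\[
\tr A_{\mu\mu}-\tr(\Gamma\bar H_{\mu\mu})=\tr(\Gamma\Delta_{\mu\mu})=\tr(\Gamma\nabla^2K).
\]
A linear free energy flow thus has a non-negative learning rate. The rate is positive exactly when the inference gap depends on $\mu$.

A Markov blanket and the absence of solenoidal couplings are equality constraints on the coefficients, whereas \eqref{lmi} is an inequality. We next show that it can hold strictly while the inference is nearly exact.

\begin{theorem}\label{open}
Let $z=(\eta,b)$ obey any stable linear Langevin equation with non-degenerate noise, such that $b\mapsto\E[\eta\mid b]$ is injective. For every $\delta>0$ one can attach internal states, with $\dim\mu=\dim b$ and no feedback on $z$, so that the following holds. Every linear system with $A_{\mu\eta}=0$ whose coefficients $(A,\Gamma_x)$ are sufficiently close to the resulting ones is an exact free energy flow with mean gap less than $\delta$.
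\end{theorem}

\begin{proof}
Let $A_0$, $\Gamma_0$, $\Sigma$ and $H^0=\Sigma^{-1}$ be the drift, diffusion, covariance and precision matrices of $z$. Write $b=Ez$ and $\Gamma_b=E\Gamma_0E^\top$. Injectivity means that $\mathcal I=H^0_{bb}-(\Sigma_{bb})^{-1}$ is positive definite. Fix $0<\beta<1$, put $M=(1-\beta)\mathcal I$, and define $D\succ0$ by
\[
D^{-1}=\Gamma_b^{-1/2}\big(\Gamma_b^{1/2}M\Gamma_b^{1/2}\big)^{1/2}\Gamma_b^{-1/2},
\qquad\text{so that}\qquad D^{-1}\Gamma_bD^{-1}=M .
\]
With an independent Brownian motion $W'$, let
\[
\dd\mu_t=-\varepsilon^{-2}(\mu_t-b_t)\dd t+\sqrt{2D/\varepsilon}\dd W'_t .
\]
Then $C$ is the identity and $P=(\varepsilon D)^{-1}$.

Put $w=\mu-b$. The stationary covariances $X=\Cov(w,z)$ and $Y=\Cov(w)$ satisfy
\begin{align*}
X(\varepsilon^{-2}+A_0^\top)&=EA_0\Sigma-2E\Gamma_0,\\
2\varepsilon^{-2}Y&=2D/\varepsilon+2\Gamma_b+EA_0X^\top+XA_0^\top E^\top .
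\end{align*}
Thus $X=O(\varepsilon^2)$ and $Y=\varepsilon D+\varepsilon^2\Gamma_b+O(\varepsilon^4)$. Whether we condition on $z$ or on $b$, the regression coefficients of $w$ are $O(\varepsilon^2)$, and its conditional precision is $P-M+O(\varepsilon)$. Up to $O(\varepsilon)$, the precisions of $(w,z)$ and $(w,b)$ are therefore
\[
\operatorname{diag}(P-M,\,H^0)\qquad\text{and}\qquad\operatorname{diag}\big(P-M,\,(\Sigma_{bb})^{-1}\big).
\]
In the original coordinates $H_{bb}=H^0_{bb}+P-M+O(\varepsilon)$. Substitution in \eqref{lmi} yields
\[
y^\top\Delta y=w^\top Mw+\beta\,b^\top\mathcal Ib+O(\varepsilon)|y|^2 .
\]
Hence $\Delta\succ0$ for small $\varepsilon$, and the least mean gap tends to $\frac\beta2\tr(\mathcal I\Sigma_{bb})$. Choose $\beta$ and then $\varepsilon$ so that this gap is below $\delta$. Stability is an open condition, and $\Delta$ and $\bar H$ depend continuously on the coefficients, so both strict inequalities persist nearby.
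\end{proof}

These neighbourhoods contain systems with feedback, and the couplings at their centres are completely asymmetric. The small gap is due to the internal states. At the centre, any variational density independent of $\mu$ has mean gap at least $\frac12\tr(\Pi\Cov\E[\eta\mid y])\geqslant\frac12\tr(\mathcal I\Sigma_{bb})$, however small $\delta$ is.

\subsection{Non-reciprocally coupled oscillators}

Now let $\eta$, $b$ and $\mu$ be phases on the circle, and let $V(u)=V_0+\sum_{n\geqslant1}V_n\cos nu$ be smooth and non-constant. Consider
\begin{align*}
\dd\eta&=k_-V'(b-\eta)\dd t+\sqrt{2\gamma}\dd W^\eta,\\
\dd b&=\big[-k_+V'(b-\eta)+k_-V'(\mu-b)\big]\dd t+\sqrt{2\gamma}\dd W^b,\\
\dd\mu&=-k_+V'(\mu-b)\dd t+\sqrt{2\gamma}\dd W^\mu,
\end{align*}
with independent noises and $k_++k_->0$. For $V=-\cos$ this is a noisy Kuramoto chain, with inward coupling $k_+$ and outward coupling $k_-$. Define the coupling strength and the non-reciprocity by
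\[
\kappa=\frac{k_++k_-}{2\gamma},\qquad\rho=\frac{k_+-k_-}{k_++k_-}.
\]
Direct multiplication shows that the full drift is
\[
\gamma\begin{bmatrix}-1&-\rho&-\rho\\ \rho&-1&-\rho\\ \rho&\rho&-1\end{bmatrix}
\nabla_x\big[\kappa V(b-\eta)+\kappa V(\mu-b)\big].
\]
The steady state is therefore $p\propto e^{-\kappa V(b-\eta)-\kappa V(\mu-b)}$. Product forms of this kind are known \cite{OConnell}. Every member of the family has both a Markov blanket and a decomposition with constant matrices, but the criterion distinguishes between them.

\begin{theorem}\label{rotors}
Let $\rho\neq0$. If the internal drift is a free energy flow, even in the limit, then $|\rho|<1$ and $V$ is a trigonometric polynomial. Conversely, it is an exact free energy flow if $0<\rho<1$ and $V$ is a trigonometric polynomial, or if $|\rho|<1$ and $V=-\cos$.
\end{theorem}

\begin{proof}
The clamped steady state is $\pi_b\propto e^{-\kappa(1+\rho)V(\mu-b)}$, which does not wind. Absorbing constants into $c$, the required gap is
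\begin{equation}\label{rotorgap}
G-L=\kappa\rho V(\mu-b)+c(b).
\end{equation}
Let $S$ be a finite set of harmonics with $V_n\ne0$. For $t\in\R$, take the weighting
\[
\lambda(\mathrm db)=\Big[\frac1{2\pi}+\frac t{\pi\kappa}\sum_{n\in S}\frac{\cos n(b-\mu)}{V_n}\Big]\dd b .
\]
Then $\int\kappa V(b-\eta)\lambda(\mathrm db)=\kappa V_0+t\sum_{n\in S}\cos n(\eta-\mu)$. Insert this in \eqref{pool} and average over $\mu$, which removes all of $c$ except its mean. Writing $\langle\cdot\rangle$ for the average over $\xi$ on the circle, we find
\begin{equation}\label{test}
\rho t|S|+\log\Big\langle\exp\Big(-t\sum_{n\in S}\cos n\xi\Big)\Big\rangle\geqslant-c_0,
\end{equation}
with $c_0$ independent of $t$ and $S$.

For a single harmonic the left-hand side is $\rho t+\log I_0(t)$. Since $\log I_0(t)-|t|\to-\infty$ as $|t|\to\infty$, we need $|\rho|<1$.

If $V$ has infinitely many harmonics, choose $S$ arbitrarily large with successive ratios at least three. We use the classical Riesz product argument. Convexity gives $e^{-t\cos n\xi}\leqslant\cosh t-\cos(n\xi)\sinh t$. No non-empty signed sum of distinct elements of $S$ vanishes, so the product of these bounds has mean $(\cosh t)^{|S|}\leqslant e^{t^2|S|/2}$. At $t=-\rho$, the left-hand side of \eqref{test} is at most $-\rho^2|S|/2$, a contradiction.

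Conversely, let $V$ have degree $m$ and let $0<\rho<1$. Take a smooth even probability density $\chi$, with moments $\chi_n=\int\chi\cos n\xi\dd\xi$, and put
\[
q(\xi)=\rho\chi(\xi)+\frac{1-\rho}{2\pi}+\frac\rho\pi\sum_{n=1}^m(1-\chi_n)\cos n\xi .
\]
This is a positive density when $\chi$ is sufficiently concentrated at zero, and $\int q\cos n\xi\dd\xi=\rho$ for $1\leqslant n\leqslant m$. For $q_\mu(\eta)=q(\eta-\mu)$, the entropy is constant and
\[
\E_{q_\mu}V(b-\eta)=\rho V(\mu-b)+(1-\rho)V_0 .
\]
The gap is therefore \eqref{rotorgap} with $c$ constant, and $f=-\gamma\,\partial_\mu F$. For $V=-\cos$ and any $|\rho|<1$, the same calculation applies to the von Mises density
\[
q_\mu(\eta)\propto e^{\vartheta\cos(\eta-\mu)},\qquad I_1(\vartheta)/I_0(\vartheta)=\rho .\qedhere
\]
\end{proof}

In particular, the Kuramoto chain is an exact free energy flow if and only if $k_+$ and $k_-$ are both positive. For $\rho>0$, the internal phase is the mean direction of a belief about the external phase, and the resultant length of that belief equals the non-reciprocity. At equilibrium this belief is uniform.

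On the curve $\rho=I_1(\kappa)/I_0(\kappa)$, the belief equals the posterior whenever $\mu=b$. There the gap vanishes on the synchronisation manifold, as stipulated in \cite{FRS}, and the free energy flow is also exact everywhere off it.

\subsection{Looking ahead}

Our results concern densities over states and constant internal noise. We have not treated paths or generalised coordinates. Outside exponential families, Theorem \ref{main} gives approximation to any accuracy and does not assert exactness. Applying it also requires the steady state, and a solution $c$ of the linear inequalities \eqref{pool}.

The robustness in Theorem \ref{open} is within linear systems. Theorem \ref{rotors} shows that an exact free energy flow can be destroyed by an arbitrarily small smooth change in a non-linear interaction. Nor do we claim robustness when active states must descend the same free energy without parameterising $q$. The $b$-Hessian of $F$ is then prescribed by $H_{bb}$, and its active rows also by the clamped dynamics, which imposes equality constraints. A natural next problem is to find the nearest free energy flow when the criterion fails.

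\section{Some philosophical considerations}

The FEP is offered in \cite{FRS} as an `as if' description, a map which need not be attributed to the territory. Our results show how much of this map the modeller may choose once the generative model is taken to be the steady state. Its existence is a property of the system, and can fail. When it exists, the dependence of the free energy on internal states is fixed by \eqref{lag}, and could in principle be measured by clamping the boundary.

The beliefs are not fixed in the same way. In the Kuramoto chain, any two rotation-covariant variational densities with finite entropy and the same first circular moment give the same flow. The dynamics can thus refute the claim that a system descends a free energy, while leaving open which beliefs should be ascribed to it.

\section{Conclusion}

We have given a necessary and sufficient condition for the internal dynamics of a stationary diffusion to be a limit of variational free energy flows, and to be exactly such a flow when the posterior is a regular exponential family. For linear systems the condition can be checked by solving two Lyapunov equations and testing one matrix for positivity. It holds on an open set of systems whose inference is nearly exact. In these systems the curvature of the inference gap, weighted by the internal diffusion, equals the rate at which the interior acquires information about its boundary.

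\end{document}
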